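\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hil}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Polh}{\widehat{\mathcal P}}
\newcommand{\SFreg}{\mathcal S_{\rm reg}}
\newcommand{\SFlim}{\mathcal S_{\rm lim}}
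\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\yd}{y^\dagger}
\newcommand{\ypd}{y^{\prime\dagger}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Lim}{Lim}

\title{Rigidity of the scaling limits of\\ integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The short distance limit of an integrable model with scattering function $S$
is built from chiral models on a light ray. It has been conjectured that these
depend only on the sign $S(\infty)$. We show that, outside the one-parameter
Sinh-Gordon family, every regular scattering function is a complete invariant
of its chiral model. For scattering functions with limit other than the Ising
and Sinh-Gordon ones, the mass operator of the massive theory is recovered from
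the half-sided modular inclusion on the light ray. The proof uses clusters of
many soft particles which carry finite energy, look like the vacuum on every
half-line, and act as a translation transverse to the light ray. As a
consequence, there is a continuum of singular half-sided modular inclusions,
each with automorphism group $\mathbb Z_2$, none of which embeds into another.
\end{abstract}

\section{Introduction}

An ultraviolet scaling limit is expected to forget most of the theory it comes
from. Many massive models, with different collision operators, should share
one short distance limit. Integrable models in two dimensions are a good
place to test this expectation, because their wedge algebras can be written
down directly in terms of a scattering function $S$ \cite{BL,Lec}.

Bostelmann, Lechner and Morsella \cite{BLM} computed the scaling limit of the
wedge-local fields of these models. It splits into two chiral models, each
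given by a half-line algebra $\M$, translations $U$ and a vacuum vector $\Om$,
or equivalently by a half-sided modular inclusion \cite{Wie,AZ}. For $S=1$ and
$S=-1$ they found the conformal nets with $c=1$ and $c=\frac12$. For other $S$,
the generators of $\M$ still obey exchange relations involving $S$, but this
dependence might be due to the choice of generators alone. In
\cite[Sec.~7]{BLM} it is asked whether $S$ is an invariant of the chiral model.
By analogy with \cite{ZZ}, it is conjectured there that the local net depends
only on the sign $S(\infty)$.

The difficulty is that a light ray has no scattering theory and no evident
notion of particle. In the massive theory, the single particle space is an
eigenspace of the product $HQ$ of the two lightlike momenta. The chiral model
retains only $H$. The transverse generator $Q$ is usually regarded as an
additional datum \cite{SW,LW,BT}, and an equivalence of chiral models has no
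visible reason to respect it.

In this article we show that $Q$ is, as a rule, already contained in the
chiral model, and we use this to answer the question. \emph{Two regular
scattering functions with equivalent chiral models are equal, unless both
belong to the family}
\begin{equation}\label{eq:ShG}
 S(\theta)=\frac{\sinh\theta-i\gamma}{\sinh\theta+i\gamma}\,,\qquad\gamma\geq0\,,
\end{equation}
which consists of the free, Sinh-Gordon and staircase scattering functions. If
$S\neq-1$ has a limit and is not of this form, the chiral model does not even
embed into that of another scattering function with limit, and its interval
algebras are trivial. Thus the conjecture fails for every non-constant $S$
outside \eqref{eq:ShG}. We make no claim about equivalences within
\eqref{eq:ShG}.

Half-sided modular inclusions with trivial relative commutant are called
singular. Examples were constructed from free products by Longo, Tanimoto and
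Ueda \cite{LTU}, from warped convolutions by Lechner and Scotford \cite{LS},
and from twists of norm less than one by Correa da Silva and Lechner
\cite{CL}. These works concern the relative commutant rather than the
isomorphism class, and the models of \cite{BLM} are listed as undecided in
\cite{LS}.

The closest precursor of our method is the use of weak limits under dilations
in \cite[Sec.~4.3]{BLM} and \cite{LS}. If $S$ has a limit, dilating a fixed
polynomial in the fields detects only $S(\infty)$. We let the number of
particles grow while their momenta shrink, so that the total energy stays
finite and the first correction to $S(\infty)$ accumulates. The main task is to
do this without changing the state on either half-line algebra. Our
construction works precisely for those $S$ for which the thermodynamic Bethe
ansatz is expected to break down at a finite temperature \cite{MS,CFLNZ}. That
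observation suggested the threshold, but it is not used in the proofs.

Section \ref{sec:models} recalls the chiral models and introduces half-local
operators of higher degree. In Section \ref{sec:soft} we associate an operator
with every sequence of vectors that looks like the vacuum on both half-lines,
and we compute it for soft particles. Such sequences with non-vanishing energy
are constructed in Section \ref{sec:clusters}. The main result, Theorem
\ref{thm:main}, is proved in Section \ref{sec:rigidity}, and Section
\ref{sec:conclusion} discusses what is left open.

\section{Chiral integrable models}\label{sec:models}

\subsection{Scattering functions and their index}

A \emph{regular scattering function}, $S\in\SFreg$, is a bounded analytic
function on a strip $-\kappa<\im\zeta<\pi+\kappa$, $\kappa>0$, such that
\[
 \overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)=S(\theta+i\pi)\,,\qquad\theta\in\Rl\,.
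\]
We write $S\in\SFlim$ if $S(\theta)$ also converges as $\theta\to\pm\infty$.
By \cite[Prop.~2.2]{BLM}, such a function has the form
\begin{equation}\label{eq:S}
 S(\zeta)=\eps\prod_{k=1}^{\ell}\frac{\sinh\zeta-s_k}{\sinh\zeta+s_k}\,,
 \qquad \eps=\pm1,\quad\im s_k>0\,,
\end{equation}
where the family $(s_k)$ is invariant under $s\mapsto-\bar s$.

\begin{definition}{\bf (Index)}
For $S$ as in \eqref{eq:S}, define $\sigma\in\{0,1\}$ by $S(0)=(-1)^\sigma$,
and set
\[
 \nu(S):=\ell+1-\sigma\,,\qquad a:=4\sum_{k=1}^\ell\im s_k\,.
\]
For $S\in\SFreg\setminus\SFlim$, set $\nu(S):=\infty$.
\end{definition}

Index $0$ means $S=-1$, and index $1$ means that $S$ belongs to
\eqref{eq:ShG}. If $2\leq\nu(S)<\infty$, then $a>0$. Expanding \eqref{eq:S} at
$\theta=-\infty$ gives
\begin{equation}\label{eq:asympt}
 \big|S(\theta)-\eps\exp(iae^\theta)\big|\leq Ce^{2\theta}\,,\qquad\theta\in\Rl\,.
\end{equation}
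Here and below, $C$ denotes constants which may change from line to line.

\subsection{Fock space and half-line algebras}

We follow the conventions of \cite[Sec.~4]{BLM}. For $S\in\SFreg$, the
symmetric group acts unitarily on $L^2(\Rl^n)$ by a representation $D_n$ in
which the transposition of $k$ and $k+1$ maps $\Psi$ to
$S(\beta_{k+1}-\beta_k)\Psi(\dots,\beta_{k+1},\beta_k,\dots)$. Let $P_n$ be the
projection onto the space $\Hil_n$ of invariant ($S$-symmetric) vectors. The
Fock space $\Hil=\bigoplus_n\Hil_n$ has vacuum vector $\Om$, vacuum state
$\omega$, number operator $N$, and finite particle subspace $\DD$.

Multiplications by bounded symmetric functions form an abelian von Neumann
algebra $\CC$ on $\Hil$. For $|\varphi|=1$, it contains the operator
$\Gamma(\varphi)$ of multiplication by $\prod_j\varphi(\beta_j)$. We also use
the positive self-adjoint multiplication operators
\[
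 H=\sum_je^{\beta_j}\,,\qquad Q=\sum_je^{-\beta_j}\,,\qquad K=\sum_je^{2\beta_j}\leq H^2\,.
\]
In the massive model, $H$ and $Q$ are proportional to the two lightlike
momenta. For $n\geq2$ the function $HQ$ is analytic and non-constant on
$\Rl^n$, so
\begin{equation}\label{eq:noeigen}
 HQ\ \text{ has no eigenvectors in }\Hil_n\,,\qquad n\geq2\,.
\end{equation}
Translations, dilations and the reflection act by
\begin{gather*}
 U(x)=e^{ixH}\,,\qquad
 (\Lambda_t\Psi)_n(\beta)=\Psi_n(\beta_1-\log t,\dots,\beta_n-\log t)\,,\\
 (J\Psi)_n(\beta)=\overline{\Psi_n(\rev\beta)}\,,
\end{gather*}
where $\rev\beta=(\beta_n,\dots,\beta_1)$. Thus $\Lambda_t$ multiplies all
momenta $e^{\beta_j}$ by $t>0$. The operators $U(x)$, $\Lambda_t$ act
irreducibly on $\Hil_1$.

The Zamolodchikov annihilators $y(\beta)$ and $y'(\beta)$ act on $\Hil_n$ by
fixing the first, respectively the last, argument at $\beta$ and multiplying
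by $\sqrt n$. Their adjoints are $\yd(\beta)$ and $\ypd(\beta)$, and all four
are smeared linearly. Conjugation by $J$ exchanges primed and unprimed
operators. For $0\leq\im\zeta\leq\pi$, let $T(\zeta)$ be the contraction which
multiplies by $\prod_jS(\zeta-\beta_j)$. Then $T(\beta+i\pi)=T(\beta)^{-1}$ for
real $\beta$, and \cite[Sec.~4.1, 4.2]{BLM}
\begin{equation}\label{eq:relations}
\begin{gathered}
 y(\beta)\yd(\gamma)=S(\gamma-\beta)\yd(\gamma)y(\beta)+\delta(\beta-\gamma)\,,
 \qquad [y(\beta),y'(\gamma)]=0\,,\\
 [y'(\gamma),\yd(\beta)]=\delta(\beta-\gamma)T(\beta)\,,\qquad
 [y(\beta),\ypd(\gamma)]=\delta(\beta-\gamma)T(\beta)^{-1}\,.
\end{gathered}
\end{equation}

For a Schwartz function $h$, put
$\hat h^\pm(\beta)=\pm i(2\pi)^{-1/2}e^\beta\int h(x)\exp(\pm ie^\beta x)\,dx$.
The half-line algebra $\M$ is generated by the unitaries
$\exp i(\yd(\hat h^+)+y(\hat h^-))$, with $h$ real and supported in $\Rl_+$. We
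use the following facts from \cite[Lemma~4.1, Thm.~4.3]{BLM}. Their proofs do
not require $S$ to have a limit; see also \cite{CL}.

The vector $\Om$ is cyclic and separating for $\M$, with modular conjugation
$J$ and modular group $\Delta^{is}=\Lambda_{\exp(2\pi s)}$. The algebras
$\M(x):=U(x)\M U(x)^*$ decrease with $x$. The commutant $\M'$ is generated by
the exponentials of a family of essentially self-adjoint operators on $\DD$ of
the form
\begin{equation}\label{eq:phiu}
 \phi'_u=\ypd(u(\cdot+i\pi))+y'(u)\,.
\end{equation}
Here $u$ is bounded and continuous on $0\leq\im\zeta\leq\pi$, analytic inside,
and square integrable on the boundary.

The interval algebras are $\A(x_1,x_2)=\M(x_1)\cap\M(x_2)'$. Objects belonging
to a second scattering function $\tilde S$ will carry a tilde.

\begin{definition}{\bf (Equivalences and embeddings)}
An \emph{equivalence} of chiral models is a unitary $V:\Hil\to\tilde\Hil$ with
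$V\M V^*=\tilde\M$, $V\Om=\tilde\Om$ and $VU(x)=\tilde U(x)V$. An
\emph{embedding} is a unital $*$-homomorphism $\pi:\M\to\tilde\M$ with
$\tilde\omega\circ\pi=\omega$ which intertwines the dilations and the
translations by $x\geq0$.
\end{definition}

By \cite{Wie,AZ}, equivalences are the same as isomorphisms of the half-sided
modular inclusions $(\M(1)\subset\M,\Om)$. They intertwine the modular groups
and hence define embeddings. Any embedding defines an isometry
$V:A\Om\mapsto\pi(A)\tilde\Om$ with $\pi(A)V=VA$. It intertwines translations,
dilations and Tomita operators, and therefore also $J$ and $\tilde J$. From
$\pi(A)V=VA$, and then by conjugation with $J$, we obtain
\begin{equation}\label{eq:compress}
 V^*\tilde\M'V\subset\M'\,,\qquad V^*\tilde\M V\subset\M\,.
\end{equation}

\subsection{Half-local operators of higher degree}

Consider the closed tubes
\[
 \TT^+_m=\{\zeta\in\Cl^m:0\leq\im\zeta_1\leq\dots\leq\im\zeta_m\leq\pi\}\,,\qquad
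 \TT^-_m=\TT^+_m-i\pi(1,\dots,1)\,.
\]
We call $\xi\in\Hil_m$ \emph{admissible} if it extends continuously to both
tubes, is analytic in their interiors, and is bounded there by
$Ce^{-c|\re\zeta|}$ for some $c>0$. For such $\xi$ we define on $\DD$ the
operator $W(\xi)=\sum_{k=0}^mW_k$, where
\begin{equation}\label{eq:W}
 W_k=c_k\int d\beta\,d\gamma\;\xi(\beta,\gamma+i\pi)\,
 \yd(\beta_1)\cdots\yd(\beta_{m-k})\,y(\gamma_1)\cdots y(\gamma_k)
\end{equation}
and $c_k=\sqrt{m!}/(k!(m-k)!)$. A number added to a tuple is added to each
entry. Clearly $W(\xi)\Om=\xi$. The next lemma is a simple case of the known
connection between wedge-locality and analyticity in tubes \cite{SW,Lec,BC}.

\begin{lemma}\label{lem:W}
For admissible $\xi$, the operator $W(\xi)$ commutes on $\DD$ with every
$\phi'_u$ as in \eqref{eq:phiu}. The closure of any polynomial in such
operators $W(\xi)$ is affiliated with $\M$.
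\end{lemma}
\begin{proof}
For $0\leq k<m$ and $0\leq\im\zeta\leq\pi$, put
\[
 X_k(\zeta)=u(\zeta)\int d\beta\,d\gamma\;\xi(\beta,\zeta,\gamma+i\pi)\,
 \yd(\beta_1)\cdots\yd(\beta_{m-k-1})\,T(\zeta)\,y(\gamma_1)\cdots y(\gamma_k)\,.
\]
By \eqref{eq:relations}, the commutator $[y'(u),W_k]$ is a sum of $m-k$ terms,
in each of which one $\yd(\beta_i)$ is replaced by $u(\beta_i)T(\beta_i)$.
Moving $T(\beta_i)$ past the creators to its right produces
$\prod_{j>i}S(\beta_i-\beta_j)$. By $S$-symmetry, this factor moves the
argument $\beta_i$ of $\xi$ to the end of the first block. In the commutator
with $\ypd$, we likewise move $T(\gamma_i)^{-1}$ to the left of the
annihilators, which moves $\gamma_i$ to the beginning of the second block.
Thus
\begin{align*}
 [y'(u),W_k]&=(m-k)\,c_k\int_\Rl X_k(\zeta)\,d\zeta\,,\\
 [\ypd(u(\cdot+i\pi)),W_{k+1}]&=-(k+1)\,c_{k+1}\int_{\Rl+i\pi}X_k(\zeta)\,d\zeta\,.
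\end{align*}
The matrix elements of $X_k$ on $\DD$ are analytic and decay exponentially in
the strip, and $(m-k)c_k=(k+1)c_{k+1}$. So these terms cancel. The remaining
commutators, of $y'$ with $W_m$ and of $\ypd$ with $W_0$, vanish.

A polynomial $A$ in the $W(\xi)$ has an adjoint defined on $\DD$, and it is
bounded relative to a power of $N+1$. For $\Psi\in\DD$ we have
$\|(\phi'_u)^n\Psi\|\leq C^{n+1}\sqrt{n!}$, so the series for
$e^{i\phi'_u}\Psi$ converges in the graph norm of $A$. Hence the closure of $A$
commutes with the unitary groups generating $\M'$.
\end{proof}

Let $\FF$ be the span of the functions $e^{-\beta^2+c\beta}$, $c\in\Cl$. The
operators $W(f)=\yd(f)+y(f(\cdot+i\pi))$, $f\in\FF$, generate a unital
$*$-algebra $\Pol$ on $\DD$. The algebra $\Polh=J\Pol J$ is generated by
$W'(f)=\ypd(f)+y'(f(\cdot-i\pi))$. By Lemma \ref{lem:W} the two algebras
commute, and $W(f)\Om=W'(f)\Om$. Therefore
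\[
 \EE:=\Pol\Om=\Polh\Om\,.
\]
The wave functions of vectors in $\EE$ have Gaussian decay. Moreover,
\emph{$\EE$ is a core for $Q$}. Indeed, $\FF$ is dense in
$L^2((1+e^{-\beta})^2d\beta)$, and $W(f_1)\cdots W(f_n)\Om$ equals
$\sqrt{n!}\,P_n(f_1\otimes\dots\otimes f_n)$ plus vectors of lower particle
number in the domain of $Q$. The claim follows by induction on $n$.

\section{Invisible sequences and soft particles}\label{sec:soft}

We write $\Hil_\leq$ for the spectral subspace of $H$ belonging to $[0,2]$, and
$\Lim$ for the limit along a fixed free ultrafilter.

\begin{definition}{\bf (Invisible sequences)}
A sequence of unit vectors $\Psi_m\in\Hil_\leq$ is \emph{invisible} if
$\langle\Psi_m,A\Psi_m\rangle\to\omega(A)$ for all $A\in\M\cup\M'$. Its
\emph{correlation operator} is the contraction $R$ on $\Hil$ defined by
\begin{equation}\label{eq:R}
 \langle A\Om,RB\Om\rangle=\Lim_m\,\langle A\Psi_m,B\Psi_m\rangle\,,
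 \qquad A\in\M,\ B\in\M'\,.
\end{equation}
For $0<t\leq1$, the correlation operator of the invisible sequence
$\Lambda_t\Psi_m$ is denoted $R_t$.
\end{definition}

The operator $R$ exists because invisibility bounds the right hand side of
\eqref{eq:R} by $\|A\Om\|\,\|B\Om\|$. It is essential that convergence to
$\omega$ is required on the von Neumann algebras, and not only on the field
polynomials. This makes the definition independent of the particle structure.

There are simple examples with vanishing energy. If $\Psi\in\Hil_\leq$ is a
unit vector and $1\geq t_m\to0$, then
\begin{equation}\label{eq:example}
 \Lambda_{t_m}\Psi\quad\text{is invisible.}
\end{equation}
Indeed, $\Lambda_t^*$ tends weakly to the projection onto $\Om$. So for
$A\in\M$ and $B\in\M'$, the expectation of $A$ in $\Lambda_tB\Om$, which is
$\langle B^*B\Om,\Lambda_t^*A\Om\rangle$, tends to $\|B\Om\|^2\omega(A)$. The
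vectors $B\Om$ are dense, and the roles of $\M$ and $\M'$ can be exchanged.

We now compute correlation operators in terms of $S$. For $\theta\in\Rl^n$, put
$\varphi_\theta(\beta)=\prod_{j=1}^nS(\theta_j-\beta)$. For a unit vector
$\Psi$, define the contraction
\[
 \Gamma_\Psi=\sum_{n\geq0}\int_{\Rl^n}d\theta\,|\Psi_n(\theta)|^2\,\Gamma(\varphi_\theta)\in\CC\,.
\]

\begin{lemma}\label{lem:soft}
Let $S\in\SFreg$, $A\in\Pol$ and $B\in\Polh$. The closures of $A$ and $B$ are
defined and bounded on $\Hil_\leq$. There is a constant $C$ such that for all
unit vectors $\Psi\in\Hil_\leq$,
\begin{equation}\label{eq:soft}
 \big|\langle A\Psi,B\Psi\rangle-\langle A\Om,\Gamma_\Psi B\Om\rangle\big|\leq C\,\|K\Psi\|\,.
\end{equation}
\end{lemma}
\begin{proof}
Let first $\Psi\in\Hil_\leq\cap\DD$. For $l\geq1$, the Cauchy--Schwarz
inequality with weight $e^{4(\gamma_1+\dots+\gamma_l)}$ gives
\begin{equation}\label{eq:annih}
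 \int d\gamma\,e^{-|\gamma|^2/2}\,\|y(\gamma_1)\cdots y(\gamma_l)\Psi\|
 \leq C\,\Big\|\Big(\sum_je^{4\beta_j}\Big)^{l/2}\Psi\Big\|
 \leq C\,4^{l-1}\|K\Psi\|\,.
\end{equation}
The same holds if some $y$ are replaced by $y'$, because $|\Psi_n|$ is
symmetric. By \eqref{eq:relations}, every element of $\Pol$ or $\Polh$ is a
finite sum of normal ordered terms with kernels bounded by
$Ce^{-|\cdot|^2/2}$. Applying \eqref{eq:annih} to the terms of $A^*A$ and
$B^*B$ proves the first claim. It then suffices to prove \eqref{eq:soft} for
$\Psi\in\Hil_\leq\cap\DD$.

Write $A^*$ and $B$ in normal order, and in $A^*B$ commute the annihilators of
$A^*$ past the creators of $B$. The result is a finite sum of terms with
creators on the left, annihilators on the right, and unitaries $T(\beta)^{-1}$
in between. Their kernels are again bounded by $Ce^{-|\cdot|^2/2}$. By
\eqref{eq:annih}, a term containing at least one creator or annihilator has
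expectation at most $C\|K\Psi\|$ in modulus.

The other terms arise by fully contracting the pure annihilation part of
$A^*$ with the pure creation part of $B$. In degree $k$, the calculation is
that of a vacuum expectation value, except that the factor
$T(\beta_1)^{-1}\cdots T(\beta_k)^{-1}$ is retained. These terms therefore add
up to
\[
 \sum_k\int d\beta\;\overline{(A\Om)_k(\beta)}\,(B\Om)_k(\beta)\;T(\beta_1)^{-1}\cdots T(\beta_k)^{-1}\,.
\]
As $T(\beta)^{-1}$ multiplies $\Psi_n(\theta)$ by $\varphi_\theta(\beta)$, the
expectation of this operator in $\Psi$ is
$\langle A\Om,\Gamma_\Psi B\Om\rangle$.
\end{proof}

\begin{proposition}\label{prop:R}
Let $(\Psi_m)$ be an invisible sequence.
\begin{enumerate}
\item If $\|K\Psi_m\|\to0$, then $R=\Lim_m\Gamma_{\Psi_m}$ weakly. In
particular, $R\in\CC$.
\item Let $S\in\SFlim$, and let $\mu$ be the probability measure on
$[0,2]\times\{\pm1\}$ obtained as $\Lim$ of the joint distributions of
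$(H,\eps^N)$ in $\Psi_m$. For $\eta,\eta'\in\EE$ there is $C$ such that for
$0<t\leq1$,
\begin{equation}\label{eq:Rt}
 \Big|\langle\eta,R_t\eta'\rangle-\int d\mu(E,s)\,\langle\eta,s^Ne^{itaEQ}\eta'\rangle\Big|
 \leq Ct^2\limsup_m\|K\Psi_m\|\leq4Ct^2\,.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For $A\in\Pol$, with closure denoted by the same letter, the operator
$A_r=A\,1_{[0,r]}(|A|)$ lies in $\M$. On unit vectors $\Psi\in\Hil_\leq$, Lemma
\ref{lem:soft} gives $\|(A-A_r)\Psi\|\leq r^{-1}\|A^*A\Psi\|\leq C/r$. The same
applies to $\Polh$ and $\M'$. Hence \eqref{eq:R} also holds for $A\in\Pol$ and
$B\in\Polh$, and a) follows from \eqref{eq:soft}.

For $\theta\in\Rl^n$ and $E=\sum_je^{\theta_j}$, the estimate
\eqref{eq:asympt} implies
\[
 \Big|\prod_{i=1}^k\varphi_\theta(\beta_i)-\eps^{nk}\exp\Big(iaE\sum_{i=1}^ke^{-\beta_i}\Big)\Big|
 \leq C\sum_{i=1}^ke^{-2\beta_i}\sum_{j=1}^ne^{2\theta_j}\,.
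\]
So in \eqref{eq:soft} we may replace $\Gamma(\varphi_\theta)$ by
$(\eps^n)^Ne^{iaEQ}$, at the cost of a larger constant. Applying this to
$\Lambda_t\Psi_m$, for which $\|K\Lambda_t\Psi_m\|=t^2\|K\Psi_m\|$, gives b).
\end{proof}

\section{Clusters of soft particles}\label{sec:clusters}

Proposition \ref{prop:R} gives access to $Q$ if there are invisible sequences
whose energy does not tend to zero. We construct them in this section, assuming
throughout that $2\leq\nu(S)<\infty$.

\subsection{The cluster wave functions}

Our wave functions are products over pairs, as is familiar from the form
factor program \cite{KW}. Put
\begin{equation}\label{eq:G}
 G(\zeta)=\frac{(\sinh\zeta)^\sigma\cosh(\zeta/2)}{\prod_{k=1}^\ell(\sinh\zeta+s_k)}\,.
\end{equation}
This function is analytic on the closed strip $0\leq\im\zeta\leq\pi$, where
$\im\sinh\zeta\geq0$. It is of order $e^{-(\nu-3/2)|\re\zeta|}$ at infinity,
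so it decays exponentially. \emph{This is where $\nu(S)\geq2$ is used.} Since
$\eps=(-1)^{\sigma+\ell}$, we have for real $\theta$
\begin{equation}\label{eq:Gprop}
 G(\theta)=S(\theta)G(-\theta)\,,\quad
 \overline{G(-\theta)}=\eps\,G(\theta)\,,\quad
 |G(\theta+i\pi)|=|G(\theta)|\,\big|\tanh\tfrac\theta2\big|\,.
\end{equation}
For $m\geq2$, with $\bar\beta=\frac1m\sum_j\beta_j$, define
\begin{equation}\label{eq:chi}
 \chi_m(\beta)=Z_m^{-1/2}\;e^{-(\bar\beta+\log m)^2/2}\prod_{i<j}G(\beta_j-\beta_i)\,,
\end{equation}
where $Z_m>0$ is fixed by $\|\chi_m\|=1$. By \eqref{eq:Gprop}, $\chi_m$ is an
admissible vector in $\Hil_m$, and $J\chi_m=\pm\chi_m$.

We write $\Prob$ and $\Ex$ for probability and expectation with respect to the
symmetric density $|\chi_m|^2$. The variable $\bar\beta+\log m$ is a centered
Gaussian of variance $\frac12$, independent of the differences
$\beta_i-\beta_j$. The next lemma shows that the radius
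$\rho=\max_j|\beta_j-\bar\beta|$ of the cluster does not grow with $m$.

\begin{lemma}\label{lem:radius}
There is $r_*>0$ such that $\Prob(\rho>r_*)\leq25^{-m}$ for all $m\geq2$.
\end{lemma}
\begin{proof}
The even function $v=-\log|G|^2$ grows like $(2\nu-3)|\theta|$ at infinity, and
has at most a logarithmic singularity at $0$. Hence
\begin{equation}\label{eq:v}
 v(\theta)\geq|\theta|-C\,,\qquad\int_0^1v(\theta+s)\,ds\leq C(1+|\theta|)\,.
\end{equation}
Since $\rho$ depends only on differences, we may fix $\beta_m=0$ and use the
density proportional to $\exp(-\sum_{i<j}v(\beta_i-\beta_j))$ on $\Rl^{m-1}$.
By Jensen's inequality on the unit cube, its normalizing integral is at least
$e^{-Cm^2}$. The variable $Y=\sum_{i<j}|\beta_i-\beta_j|$ dominates
$\sum_{i<m}|\beta_i|$, so \eqref{eq:v} gives $\Ex\,e^{Y/2}\leq e^{Cm^2}$. Thus,
for all sufficiently large $r\geq1$ and all $m$,
\[
 \Prob(Y>rm^2)\leq e^{-rm^2/4}\,.
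\]

Now condition on values of $\beta_2,\dots,\beta_m$ with
$\sum_{2\leq i<j}|\beta_i-\beta_j|\leq rm^2$. One of them, say $b$, satisfies
$\sum_{j\geq2}|\beta_j-b|\leq4rm$. The conditional density of $\beta_1$ is
proportional to $\exp(-\sum_{j\geq2}v(\beta_1-\beta_j))$. We bound this
function from above by \eqref{eq:v}, and its integral from below by Jensen's
inequality on $[b,b+1]$. It follows that the conditional density is at most
\[
 \exp\big(C_1rm-(m-1)|\beta_1-b|\big)\,,
\]
with $C_1$ independent of $r$ and $m$. So $|\beta_1-b|\leq2(C_1+1)r$, and hence
$|\beta_1-\bar\beta|\leq(2C_1+6)r$, except with conditional probability at most
$2e^{-rm}$. By permutation symmetry,
\[
 \Prob\big(\rho>(2C_1+6)r\big)\leq e^{-rm^2/4}+2me^{-rm}\,.
\]
For large $r$, this is at most $25^{-m}$ for all $m\geq2$.
\end{proof}

By \eqref{eq:Gprop}, shifting $k$ of the $m$ variables by $i\pi$ changes the
norm of $\chi_m$ essentially by the factor
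\[
 \delta_k:=\Big(\Ex\prod_{i\leq m-k<j}\tanh^2\frac{\beta_j-\beta_i}2\Big)^{1/2},
 \qquad0\leq k\leq m\,.
\]
We have $\delta_k=\delta_{m-k}$ and $\delta_0=\delta_m=1$. The other factors are
very small.

\begin{lemma}\label{lem:Sigma}
$\displaystyle\Sigma_m:=\sum_{k=1}^{m-1}\binom mk^2\delta_k\to0$ as $m\to\infty$.
\end{lemma}
\begin{proof}
With $q=\tanh r_*<1$, Lemma \ref{lem:radius} gives
$\delta_k\leq q^{k(m-k)}+5^{-m}$. For $l=\min(k,m-k)$ we have
$\binom mk\leq m^l$ and $k(m-k)\geq lm/2$. As $\sum_k\binom mk^2\leq4^m$,
\[
 \Sigma_m\leq2\sum_{l\geq1}\big(m^2q^{m/2}\big)^l+(4/5)^m\longrightarrow0\,.\qedhere
\]
\end{proof}

\subsection{Invisibility of clusters}

We next show that large clusters behave like free particles in the sense of
free probability: terms in which a cluster is only partly absorbed are
negligible. Estimates of Wick products in this spirit are known for
$q$-Gaussian algebras \cite{Nou}, where the gain comes from $|q|<1$. Here
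$|S|=1$ on the real line, and the gain comes from a contour shift.

\begin{proposition}\label{prop:invisible}
Let $g$ be continuous on $[0,\infty]$, and $\xi_m=g(H)\chi_m$. Then
\[
 \langle\xi_m,A\xi_m\rangle-\|\xi_m\|^2\,\omega(A)\to0\qquad\text{for all }A\in\M\cup\M'\,.
\]
\end{proposition}
\begin{proof}
Since $J\xi_m=\pm\bar g(H)\chi_m$, it suffices to treat $A\in\M'$. By uniform
approximation, we may assume that $g(E)$ is a polynomial in $(1+\sqrt E)^{-1}$.
On $\TT_m^+$ and $\TT_m^-$, the sum $E=\sum_je^{\zeta_j}$ lies in the closed
upper and lower half-plane, respectively, where $\sqrt E$ extends continuously
with non-negative real part. So $g(E)$ is bounded on both tubes, uniformly in
$m$, and $\xi:=\xi_m$ is admissible.

Let $\xi^{[k]}$ be the function obtained from $\xi$ by adding $i\pi$ to its last
$k$ arguments, and $\xi^{[-k]}$ the one obtained by subtracting $i\pi$ from its
first $k$ arguments. These shifts change the modulus of the Gaussian in
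\eqref{eq:chi} by a factor of at most $e^{\pi^2/2}$. By \eqref{eq:Gprop},
\begin{equation}\label{eq:vertex}
 \|\xi^{[\pm k]}\|_2\leq C\,\delta_k\,,\qquad0\leq k\leq m\,.
\end{equation}
All constants in this proof are independent of $m$ and $k$.

By Lemma \ref{lem:W}, for $A\in\M'$,
\begin{equation}\label{eq:expand}
 \langle\xi,A\xi\rangle=\langle\xi,AW(\xi)\Om\rangle=\sum_{k=0}^m\langle W_k^*\xi,A\Om\rangle\,.
\end{equation}
Here $W_0^*\xi=\|\xi\|^2\Om$. In general, \eqref{eq:W} gives
\[
 W_k^*\xi=\binom mk\binom{2k}k^{1/2}P_{2k}\Phi\,,\qquad
 \Phi(\gamma,\gamma')=\int_{\Rl^{m-k}}d\beta\;\overline{\xi(\beta,\rev\gamma+i\pi)}\,\xi(\beta,\gamma')\,,
\]
where $\gamma,\gamma'\in\Rl^k$. The function $\Phi$ is $S$-symmetric in $\gamma$
and in $\gamma'$ separately. The double cosets of
$\mathfrak S_k\times\mathfrak S_k$ in $\mathfrak S_{2k}$ are represented by the
permutations $\tau_j$, $0\leq j\leq k$, which exchange the block of the last $j$
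entries of $\gamma$ with that of the first $j$ entries of $\gamma'$. The double
coset of $\tau_j$ has $k!^2\binom kj^2$ elements. Hence
\begin{equation}\label{eq:cosets}
 \|W_k^*\xi\|^2=\binom mk^2\sum_{j=0}^k\binom kj^2I_j\,,\qquad
 I_j=\langle\Phi,D_{2k}(\tau_j)\Phi\rangle\,.
\end{equation}

We estimate $I_j$ in two ways. First, $|I_j|\leq\|\Phi\|^2\leq C\delta_k^2$.
Second, $I_j$ is the value at $z=0$ of
\begin{align*}
 I_j(z)=\int\;&\xi(\beta,\rev v+z+i\pi,\rev u+i\pi)\;\overline{\xi(\beta,w,x)}\;
 \prod_{p,q=1}^jS(w_q-v_p-z)\\
 &\times\overline{\xi(\beta'+\bar z,\rev w+i\pi,\rev u+i\pi)}\;\xi(\beta'+z,v+z,x)\,,
\end{align*}
where the integral runs over $\beta,\beta'\in\Rl^{m-k}$, $v,w\in\Rl^j$ and
$u,x\in\Rl^{k-j}$. For $-\pi\leq\im z\leq0$, the arguments of the first three
factors $\xi$ lie in $\TT_m^+$, that of the last lies in $\TT_m^-$, and those of
$S$ have imaginary part in $[0,\pi]$. So $I_j(z)$ is continuous on this strip
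and analytic inside. It does not depend on $\re z$, which can be absorbed into
$\beta'$ and $v$, and is therefore constant.

At $z=-i\pi$ the factors $S$ have modulus one. The four factors $\xi$ become
$\xi^{[k-j]}$, $\xi$, $\xi^{[m]}$ and $\xi^{[-(m-k+j)]}$. Each variable occurs
in exactly two of them. By the Cauchy--Schwarz inequality, first in $\beta$ and
$\beta'$ and then in the other variables, the integral is bounded by the
product of their norms. So \eqref{eq:vertex} gives $|I_j|\leq C\delta_{k-j}^2$.

The geometric mean of the two bounds is $|I_j|\leq C\delta_k\delta_{k-j}$. We
insert it into \eqref{eq:cosets} and use $\binom kj\leq\binom m{k-j}$, to obtain
\[
 \|W_k^*\xi\|^2\leq C\binom mk^2\delta_k\,(2+\Sigma_m)\,.
\]
The vectors $W_k^*\xi\in\Hil_{2k}$ are mutually orthogonal. By Lemma
\ref{lem:Sigma}, their sum over $0<k<m$ tends to zero in norm. The vectors
$W_m^*\xi_m\in\Hil_{2m}$ are bounded, so they tend to zero weakly. Only the
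term $k=0$ in \eqref{eq:expand} remains.
\end{proof}

\subsection{Transverse translations and local operators}

\begin{theorem}\label{thm:shock}
Let $2\leq\nu(S)<\infty$. There is a sequence $(\Psi_m)$, with spectral support
for $H$ in $[1,2]$, such that $(U(x)\Psi_m)$ is invisible for every $x\in\Rl$,
and such that the correlation operators of $(\Psi_m)$ are
\begin{equation}\label{eq:shock}
 R_t=\int_{[1,2]}d\mu(E)\;e^{itaEQ}\,,\qquad0<t\leq1\,.
\end{equation}
Here $\mu$ is the $\Lim$ of the distributions of $H$ in $\Psi_m$.
\end{theorem}
\begin{proof}
Choose a continuous function $g\neq0$ supported in $[1,2]$. Under $\Prob$, the
variable $\log H$ is the sum of the Gaussian $\bar\beta+\log m$ and the
independent variable $\log(\frac1m\sum_je^{\beta_j-\bar\beta})\in[0,\rho]$. By
Lemma \ref{lem:radius}, $\|g(H)\chi_m\|$ is therefore bounded away from zero.
Put
\[
 \Psi_m=g(H)\chi_{2m}\big/\|g(H)\chi_{2m}\|\,.
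\]
Proposition \ref{prop:invisible}, applied to $E\mapsto e^{ixE}g(E)$, shows that
$(U(x)\Psi_m)$ is invisible.

On $\Rl^m$ we have $H\geq me^{\bar\beta}$, so that
$K\leq He^{\bar\beta+\rho}\leq H^2e^\rho/m$. Together with $K\leq H^2$ and Lemma
\ref{lem:radius}, this gives $\|K\Psi_m\|\to0$. Since $\eps^N\Psi_m=\Psi_m$,
\eqref{eq:shock} follows from \eqref{eq:Rt}.
\end{proof}

\begin{corollary}\label{cor:singular}
If $2\leq\nu(S)<\infty$, then $\A(I)=\Cl1$ for every bounded interval $I$.
\end{corollary}
\begin{proof}
Let $A\in\A(0,x)$ and $B\in\M'$. Then $A^*B\in\M(x)'$. The sequence
$U(x)^*\Lambda_t\Psi_m=\Lambda_tU(-tx)\Psi_m$ is invisible, so \eqref{eq:R}
gives $\langle A\Om,R_tB\Om\rangle=\omega(A^*B)$. Thus $R_t^*A\Om=A\Om$ for
$0<t\leq1$. As $a>0$, \eqref{eq:shock} forces $A\Om\in\ker Q=\Cl\Om$, and $\Om$
is separating.
\end{proof}

\section{Equivalences and embeddings of chiral models}\label{sec:rigidity}

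We first reduce the comparison of two models to that of their single particle
spaces.

\begin{lemma}\label{lem:one}
Let $S,\tilde S\in\SFreg$, and let $V$ be the isometry of an embedding. If
$V\Hil_1\subset\tilde\Hil_1$, then $S=\tilde S$, and $V=1$ or $V=(-1)^N$.
\end{lemma}
\begin{proof}
By Schur's lemma, $V$ acts on $\Hil_1=\tilde\Hil_1=L^2(\Rl)$ as a phase $c$.
Since $VJ=\tilde JV$, we have $c=\pm1$. Let $f\in\FF$, and let $\Psi\in\DD$
satisfy $V\Psi\in\tilde\DD$. For $B\in\tilde\M'$, Lemma \ref{lem:W} and
\eqref{eq:compress} give
\begin{align*}
 \langle B\tilde\Om,VW(f)\Psi\rangle&=\langle V^*BV\,W(f)^*\Om,\Psi\rangle\\
 &=c\,\langle B\,\tilde W(f)^*\tilde\Om,V\Psi\rangle
 =c\,\langle B\tilde\Om,\tilde W(f)V\Psi\rangle\,.
\end{align*}
By induction,
$VW(f_1)\cdots W(f_n)\Om=c^n\,\tilde W(f_1)\cdots\tilde W(f_n)\tilde\Om$. For
$n=2$ the vacuum components agree, so $VP_2=\tilde P_2$ on $L^2(\Rl^2)$. As $V$
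is isometric, the projections $P_2$ and $\tilde P_2$ coincide, which means
$S=\tilde S$. The formula for general $n$ now shows $V=c^N$.
\end{proof}

An embedding need not map clusters to anything resembling clusters. It does
preserve their energy and their invisibility, and this is enough.

\begin{proposition}\label{prop:finite}
Let $S,\tilde S\in\SFlim$ with $\nu(S)\geq2$, and let $V$ be the isometry of an
embedding. Then $V\Hil_1\subset\tilde\Hil_1$.
\end{proposition}
\begin{proof}
Take $(\Psi_m)$ from Theorem \ref{thm:shock}, and let $\bar E\geq1$ be the mean
of $\mu$. By \eqref{eq:compress}, $(V\Psi_m)$ is an invisible sequence of the
second model, with the same energy distributions. Let $\tilde R_t$ be its
correlation operators, and $\tilde\mu$ its measure from Proposition
\ref{prop:R} b). For $A\in\M$, $B\in\tilde\M'$ and any $\Psi$ we have
$\langle\pi(A)V\Psi,BV\Psi\rangle=\langle A\Psi,V^*BV\Psi\rangle$. Hence
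\begin{equation}\label{eq:intertwine}
 V^*\tilde R_t=R_tV^*\,.
\end{equation}

Let $p=\tilde\mu(\{s=-1\})$, and let $\Pi_{\rm odd}$ be the projection onto odd
particle numbers in $\tilde\Hil$. As $t\to0$, we have $R_t\to1$ by
\eqref{eq:shock}, and $\tilde R_t\to1-2p\,\Pi_{\rm odd}$ weakly by
\eqref{eq:Rt}. So $p\,V^*\Pi_{\rm odd}=0$. If $V^*\Pi_{\rm odd}=0$, all
$V\Psi_m$ are even. In either case $p=0$, and \eqref{eq:Rt} becomes
\[
 \langle\eta,\tilde R_t\eta'\rangle=\langle\eta,\eta'\rangle
 +it\bar E\tilde a\,\langle\eta,\tilde Q\eta'\rangle+O(t^2)\,,\qquad\eta,\eta'\in\tilde\EE\,.
\]
Since $\tilde R_t$ is a contraction,
\[
 \|(\tilde R_t-1)\eta\|^2\leq2\re\,\langle\eta,(1-\tilde R_t)\eta\rangle=O(t^2)\,.
\]
The vectors $t^{-1}(\tilde R_t-1)\eta$ are thus bounded, and they converge
weakly in $\tilde\Hil$ to $i\bar E\tilde a\tilde Q\eta$.

We pair them with $V\psi$, where $\psi$ lies in the domain of $Q$. By
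\eqref{eq:intertwine} and \eqref{eq:shock},
\[
 \tilde a\,\langle V\psi,\tilde Q\eta\rangle=a\,\langle VQ\psi,\eta\rangle\,,\qquad\eta\in\tilde\EE\,.
\]
As $a>0$, this excludes $\tilde a=0$. Since $\tilde\EE$ is a core for
$\tilde Q$, the vector $V\psi$ lies in the domain of $\tilde Q$, and
\begin{equation}\label{eq:VQ}
 \tilde a\,\tilde QV\psi=a\,VQ\psi\,.
\end{equation}
For $\psi\in\Hil_1$ of compact support, $HQ\psi=\psi$. So $V\psi$ is an
eigenvector of $\tilde H\tilde Q$ with eigenvalue $a/\tilde a>0$, and
\eqref{eq:noeigen} shows $V\psi\in\tilde\Hil_1$.
\end{proof}

If $S$ has no limit, a single soft particle can take the place of the clusters.

\begin{proposition}\label{prop:infinite}
Let $S,\tilde S\in\SFreg$ with $\nu(S)=\infty$, and let $V$ be an equivalence.
Then $V\Hil_1\subset\tilde\Hil_1$.
\end{proposition}
\begin{proof}
The translates of $S$ form a normal family on $-\kappa<\im\zeta<\pi+\kappa$. A
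constant limit of translates equals $\pm1$, because
$S(\theta+i\pi)=\overline{S(\theta)}$. If all limits towards $-\infty$ were
constant, the set of accumulation points of $S(\theta)$ at $-\infty$, being
connected, would be a single point, and $S$ would lie in $\SFlim$. So there are
$t_m\to0$ such that $S(\cdot+\log t_m)$ converges locally uniformly to a
non-constant function $\varphi$. It is bounded and analytic on the strip, and
has modulus one on $\Rl$.

Put $\Gamma_\theta=\Gamma(\varphi(\theta-\cdot))$ for $\theta\in\Rl$. Let
$f\in\Hil_1$ be a unit vector of compact support. After finitely many terms are
dropped, $(\Lambda_{t_m}f)$ is invisible by \eqref{eq:example}. By Proposition
\ref{prop:R} a), its correlation operator is
$R=\int|f(\theta)|^2\,\Gamma_\theta\,d\theta$. The sequence $(V\Lambda_{t_m}f)$
has correlation operator $VRV^*$, and Proposition \ref{prop:R} a) applies to it
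as well, because $\tilde K\leq\tilde H^2$. So $VRV^*\in\tilde\CC$. Varying $f$
gives $V\Gamma_\theta V^*\in\tilde\CC$ for all $\theta$.

Let $\Pi\in\CC$ be the projection onto the vectors $\Psi\perp\Om$ with
$\Gamma_0\Psi=\varphi(-\log H)\Psi$. Then $V\Pi V^*\in\tilde\CC$. We claim that
$\Pi\Hil=\Hil_1$. The inclusion $\supset$ is clear. If $\Pi\Hil_n\neq0$ for some
$n\geq2$, the function $u(x)=\varphi(-\log x)$ satisfies
\[
 u(x_1)\cdots u(x_n)=u(x_1+\dots+x_n)
\]
on a set of positive measure, and hence on all of $\Rl_+^n$. Then $u'/u$ is
constant, so $\varphi(\zeta)=c\exp(i\lambda e^{-\zeta})$ with $\lambda$ real.
This is bounded on a strip around $\Rl$ only if $\lambda=0$, a contradiction.

Thus the projection onto $V\Hil_1$ lies in $\tilde\CC$, and commutes with
$\tilde N$ and $\tilde H\tilde Q$. These two operators commute with
translations and dilations, which act irreducibly on $V\Hil_1$. So both are
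constant on $V\Hil_1$. As $V\Hil_1\perp\tilde\Om$, the claim follows from
\eqref{eq:noeigen}.
\end{proof}

\begin{theorem}{\bf (Rigidity)}\label{thm:main}
Let $S,\tilde S\in\SFreg$.
\begin{enumerate}
\item If the chiral models of $S$ and $\tilde S$ are equivalent, then
$S=\tilde S$, or both functions belong to the family \eqref{eq:ShG}.
\item If $\nu(S)\geq2$, the only equivalences of the chiral model of $S$ with
itself are $1$ and $(-1)^N$.
\item If $S,\tilde S\in\SFlim$ and $\nu(S)\geq2$, an embedding of the chiral
model of $S$ into that of $\tilde S$ exists only for $S=\tilde S$. It is then
implemented by $1$ or $(-1)^N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:one} and Propositions \ref{prop:finite} and \ref{prop:infinite}
give b) and c). They also give a) if one of the indices is at least $2$, since
we may arrange $\nu(S)\geq\nu(\tilde S)$ by passing to the inverse equivalence.

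It remains to separate $S=-1$ from the functions $\tilde S$ of index $1$, all of
which have $\tilde\eps=1$. Take a unit vector $f\in\Hil_1\cap\Hil_\leq$. By
\eqref{eq:Rt}, the invisible sequence $(\Lambda_{1/m}f)$ has correlation
operator $(-1)^N$. Its image under an equivalence would be an invisible
sequence with energy support shrinking to $\{0\}$, and would have correlation
operator $1$ by \eqref{eq:Rt}. These two operators are not unitarily equivalent.
\end{proof}

\begin{corollary}
The scattering functions
\[
 S_\gamma(\theta)=-\,\frac{\sinh\theta-i\gamma}{\sinh\theta+i\gamma}\,,\qquad\gamma>0\,,
\]
define a continuum of singular half-sided modular inclusions with automorphism
group $\mathbb Z_2$, none of which embeds into another.
\end{corollary}
\begin{proof}
All $S_\gamma$ have index $2$. Apply Corollary \ref{cor:singular} and Theorem
\ref{thm:main}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

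Outside the family \eqref{eq:ShG}, the chiral model determines the scattering
function. The scaling limit of \cite{BLM} then forgets only the value of the
mass. For $2\leq\nu(S)<\infty$ there is a simple mechanism behind this. The
light ray admits excitations of finite energy $E$ which, in the limit, no
half-line observable detects. They act on correlations between the two
half-lines as the transverse translation $e^{iaEQ}$. So $aQ$, and with it the
mass operator and the single particle space, are fixed by the half-sided
modular inclusion, as \eqref{eq:VQ} expresses. The same excitations rule out
observables localized in bounded intervals.

Three questions are not treated here. The first is that of equivalences within
\eqref{eq:ShG}. There the wave functions \eqref{eq:chi} are not normalizable,
and our results are compatible with the conjecture of \cite{BLM} that one
obtains the $U(1)$ current. The second concerns non-regular scattering
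functions, such as $e^{i\kappa\sinh\theta}$ \cite{LS}. The third is whether the
vacuum and the translations can be dispensed with, that is, whether the
isomorphism class of the factor $\M$ alone depends on $S$.

\end{document}
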